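\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\b{\mathcal{B}}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Exponential Decay\\ for Magnetic Steklov Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a Steklov eigenfunction of $(D+\beta\A)^2$ in a bounded Lipschitz domain,
where the field $\B=\nabla\times\A$ is of finite type.
Z.~Shen proved that, for large $\beta$, $u$ decays pointwise and exponentially in the Agmon distance
to a magnetic well on the boundary.
We give a short proof of this theorem, valid for all $\beta\ge 1$.
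It shows that $|u|$ drops by a fixed factor over each unit of Agmon distance.
The only results quoted are standard regularity theorems for real scalar elliptic equations.

\medskip

\noindent {\it MR (2020) Subject Classification}: 35P20; 35Q40; 35B50.
\end{abstract}


\section{Introduction}\label{section-1}

Let $\Omega\subset\R^d$, $d\ge 2$, be a bounded Lipschitz domain with outward unit normal $n$,
and let $\A\in C^\infty(\overline{\Omega};\R^d)$.
For $\beta\ge 1$ and $D=-i\nabla$, consider the magnetic Steklov problem
\begin{equation}\label{eigen}
\left\{
\aligned
(D+\beta \A)^2 u &=0 & \quad & \text{ in } \Omega,\\
n \cdot i (D+\beta \A) u &= \lambda u & \quad & \text{ on } \partial\Omega.
\endaligned
\right.
\end{equation}
Write $\nabla_\beta=\nabla+i\beta\A$. A weak solution is a function $u\in H^1(\Omega;\C)$ such that
\begin{equation}\label{weak}
\int_\Omega \nabla_\beta u\cdot\overline{\nabla_\beta\psi}
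=\lambda\int_{\partial\Omega}u\overline{\psi}
\qquad\text{for all }\psi\in H^1(\Omega;\C).
\end{equation}

Under the Dirichlet or Neumann condition, the concentration of low-energy eigenfunctions
where the field is weakest is a classical subject; see \cite{HM-1996, Shen-1996} and the books
\cite{FH, Raymond}. Work on \eqref{eigen} is more recent. Its eigenvalues are studied in
\cite{CGHP, HKN, Shen-a}, and the decay of its eigenfunctions in \cite{Shen-c}.

The magnetic field $\B=\nabla\times\A$ is the matrix with entries $B_{jk}=\partial_jA_k-\partial_kA_j$.
It is said to be of finite type on $\overline{\Omega}$ if, for some integer $\kappa_*\ge0$ and some $\tau_*>0$,
\begin{equation}\label{type}
\sum_{|\alpha|\le \kappa_*} |\partial^\alpha \B (x)| \ge \tau_*
\qquad\text{for all } x\in\overline{\Omega}.
\end{equation}
Following \cite{Shen-c}, where $m(x)$ is denoted by $\widetilde{m}(x,\beta\B)$, we set
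\begin{equation}\label{m}
m(x)=\sum_{|\alpha|\le \kappa_*} |\beta\,\partial^\alpha \B (x)|^{\frac{1}{|\alpha|+2}},
\qquad
W_\beta(t)=\big\{x\in\partial\Omega:\ m(x)\le t\big\}.
\end{equation}
The Agmon distance $d_\beta(x,y)$ is the infimum of $\int_0^1 m(\gamma(t))|\gamma'(t)|\,dt$
over piecewise $C^1$ curves $\gamma$ in $\overline{\Omega}$ from $x$ to $y$.
As usual, $d_\beta(x,W)=\inf_{y\in W}d_\beta(x,y)$, which is $\infty$ if $W$ is empty.

Our purpose is to give a simpler proof of the following theorem.
It is due to Shen \cite[Theorem 1.1]{Shen-c}, who proved it for $\beta$ larger than some $\beta_0$.

\begin{thm}\label{main-thm}
Let $\Omega$ be a bounded Lipschitz domain in $\R^d$, $d\ge2$, and let $\A\in C^\infty(\overline{\Omega};\R^d)$
have a field satisfying \eqref{type}.
Suppose that $\beta\ge1$, $\lambda>0$, and $u$ is a weak solution of \eqref{eigen}.
Then $u\in C(\overline{\Omega};\C)$ and
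\begin{equation}\label{main}
|u(x)|\le C \lambda^{\frac{d-1}{2}}
\exp\big\{- \e\, d_\beta (x, W_\beta (T\lambda))\big\}
\| u \|_{L^2(\partial\Omega)}
\qquad\text{for all } x\in\overline{\Omega},
\end{equation}
where $C,T>1$ and $\e>0$ depend only on $\Omega$, $\kappa_*$, $\tau_*$ and $\|\B\|_{C^{\kappa_*+1}(\overline{\Omega})}$.
\end{thm}

The proof in \cite{Shen-c} follows Agmon's method. It first obtains a weighted $L^2$ bound from a regularization of
$d_\beta$ and a coercive inequality of Fefferman--Phong type established in \cite{Shen-a}.
It then passes to pointwise bounds by means of the magnetic Neumann function of \cite{Shen-b},
nontangential maximal function estimates, and a polynomial bound for $m$ in terms of $d_\beta$.
None of these is used here.

We work instead with the scalar function $|u|^2$, which satisfies
\begin{equation}\label{scalar}
\Delta|u|^2=2|\nabla_\beta u|^2\quad\text{in }\Omega,
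\qquad
\partial_n|u|^2=2\lambda|u|^2\quad\text{on }\partial\Omega .
\end{equation}
Let $r\approx 1/m(x)$, and let $M$ bound $|u|^2$ within distance $Cr$ of $x$.
The proof rests on two inequalities for the average of $M-|u|^2$ near $x$:
\begin{equation}\label{two}
\theta M\le\fint_{\Omega\cap\b(x,r)}(M-|u|^2)\le C_1\big\{M-|u(x)|^2+\lambda rM\big\},
\end{equation}
where $\b(x,r)$ is the open ball of center $x$ and radius $r$, and $\theta>0$.
The first holds because a nearly constant $|u|$ makes $\nabla_\beta u$ small, by \eqref{scalar},
whereas the commutators of the components of $\nabla_\beta$ are the entries of $i\beta\B$.
The second is the weak Harnack inequality, and its last term is needed only near $\partial\Omega$.
Away from the well that term is small or absent. Hence $|u(x)|^2$ is at most a fixed fraction of $M$,
and the decay follows by induction. The second inequality, used once more at a maximum point of $|u|$,
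gives the factor $\lambda^{(d-1)/2}$.

The ingredients have a history.
Lower bounds by commutators go back to Avron, Herbst and Simon \cite{AHS} and, for vanishing fields,
to Helffer and Mohamed \cite{HM-1988}.
The length scale $1/m$ and its slow variation appear in \cite{Shen-1995, Shen-1996}.
Iterating a local loss in the supremum is the growth lemma method of Landis \cite{Landis}.
The reflection across a Lipschitz graph is standard, and we use it in the form found in \cite{Nittka}.
Closest in spirit to \eqref{two} is the work of Ovall, Quan, Reid and Steinerberger \cite{OQRS}.
They show, using Brownian motion, that $\A$ is almost a gradient near a maximum point of a Dirichlet eigenfunction;
see also \cite{Quan} for decay estimates in the plane.
For $\A=0$, Mukherjee \cite{Mukherjee} compares the maximum of a Steklov eigenfunction on a Lipschitz domain with its size
at depth about $1/\lambda$, which is similar to the first step in our proof of Theorem \ref{thm-sup}.

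Section \ref{section-2} records the properties of $m$ that we need.
The two halves of \eqref{two} are proved in Sections \ref{section-3} and \ref{section-4},
and Theorem \ref{main-thm} in Section \ref{section-5}.
Unless stated otherwise, $C$ and $c$ are positive constants that depend only on the quantities listed in Theorem \ref{main-thm},
and $f\approx g$ means $cg\le f\le Cg$.


\section{The magnetic length scale}\label{section-2}

Fix $L,R>0$ such that for each $x_0\in\partial\Omega$, after a rigid motion,
\begin{equation}\label{chart}
\Omega\cap\b(x_0,R)=\{(y',y_d):\ y_d>\phi(y')\}\cap\b(x_0,R),
\end{equation}
where $\phi:\R^{d-1}\to\R$ has Lipschitz constant at most $L$. Put
$$
K=16L+12,\qquad r_0=R/(2K),\qquad \Omega(x,r)=\Omega\cap\b(x,r).
$$
We use two elementary properties of Lipschitz domains, obtained near $\partial\Omega$ by moving in the direction $e_d$ in \eqref{chart}.
If $x\in\overline{\Omega}$ and $0<r\le r_0$, then $\Omega(x,r)$ contains a ball of radius $cr$.
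If $x,y\in\overline{\Omega}$ and $|x-y|\le r_0$, then $x$ and $y$ are joined in $\overline{\Omega}$ by a polygonal path
of length at most $C|x-y|$.

\begin{lemma}\label{lemma-m}
In $\overline{\Omega}$ we have $m\ge c$ and
\begin{equation}\label{B-m}
\beta|\partial^\alpha\B|\le Cm^{|\alpha|+2}\qquad\text{for } |\alpha|\le\kappa_*+1.
\end{equation}
Moreover, there is a constant $c_0>0$ such that $r(x)=c_0/m(x)$ satisfies $Kr(x)\le r_0$ and
\begin{equation}\label{slow}
m(y)\approx m(x),\qquad d_\beta(x,y)\le1,
\end{equation}
whenever $x,y\in\overline{\Omega}$ and $|x-y|\le Kr(x)$.
\end{lemma}

\begin{proof}
Since $\beta\ge1$, \eqref{type} gives $m\ge c\beta^{1/(\kappa_*+2)}\ge c$.
For $|\alpha|\le\kappa_*$, \eqref{B-m} is immediate from \eqref{m}.
For $|\alpha|=\kappa_*+1$, we have $\beta|\partial^\alpha\B|\le C\beta\le Cm^{\kappa_*+2}\le Cm^{\kappa_*+3}$.

Let $q=\kappa_*+3$ and
$$
G=\sum_{|\alpha|\le\kappa_*}|\beta\,\partial^\alpha\B|^{\frac{q}{|\alpha|+2}}\approx m^q .
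$$
All the exponents exceed $1$, so $G\in C^1(\overline{\Omega})$.
By \eqref{B-m}, the gradient of each term is at most $Cm^{q-(|\alpha|+2)}m^{|\alpha|+3}=Cm^{q+1}$.
Therefore $\ell=G^{-1/q}$ satisfies $\ell\approx1/m$ and $|\nabla\ell|\le C$.

Take $c_0$ small enough that $Kr(x)\le r_0$, and join $x$ to $y$ by a path of length at most $CKc_0/m(x)$.
If $c_0$ is small, then $|\ell-\ell(x)|\le\ell(x)/2$ on this path, and so $m\approx m(x)$ there.
It follows that $d_\beta(x,y)\le CKc_0$, which is at most $1$ after a further reduction of $c_0$.
\end{proof}


\section{An interior estimate}\label{section-3}

In this section we show that the field prevents $|u|$ from being almost constant at the scale $r(x)$.
Solutions are smooth in the interior by elliptic regularity. We begin at unit scale.

\begin{lemma}\label{lemma-unit}
Let $\mathbf{a}\in C^\infty(\b(0,2);\R^d)$ and $\mathbf{b}=(b_{jk})=\nabla\times\mathbf{a}$. Assume that for some $N\ge1$,
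$$
\max_{|\alpha|\le\kappa_*+1}\ \sup_{\b(0,2)}|\partial^\alpha\mathbf{b}|\le N,
\qquad
\max_{|\alpha|\le\kappa_*}|\partial^\alpha\mathbf{b}(0)|\ge N^{-1}.
$$
If $(D+\mathbf{a})^2v=0$ and $|v|\le1$ in $\b(0,2)$, then
$$
\delta:=\int_{\b(0,2)}(1-|v|^2)\ge\delta_0,
$$
where $\delta_0>0$ depends only on $d$, $\kappa_*$ and $N$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $d$, $\kappa_*$ and $N$. We may assume that $\delta\le1$.
Let $X=\nabla+i\mathbf{a}$. The equation gives $\Delta|v|^2=2|Xv|^2$.
Choosing $0\le\eta\in C_0^\infty(\b(0,2))$ with $\eta=1$ in $\b(0,1)$, we find
\begin{equation}\label{energy}
2\int_{\b(0,1)}|Xv|^2\le\int\eta\,\Delta|v|^2=-\int(1-|v|^2)\Delta\eta\le C\delta .
\end{equation}

Let $\zeta\in C_0^\infty(\b(0,1);\R)$.
Multiply the identity $X_jX_kv-X_kX_jv=ib_{jk}v$ by $\zeta\overline{v}$ and integrate by parts. This gives
$$
i\int b_{jk}\,\zeta|v|^2=\int\Big\{X_jv\,\overline{X_k(\zeta v)}-X_kv\,\overline{X_j(\zeta v)}\Big\}.
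$$
Since $X(\zeta v)=\zeta Xv+v\nabla\zeta$ and $|v|\le1$, it follows from \eqref{energy} that
\begin{equation}\label{small}
\Big|\int b_{jk}\,\zeta\Big|
\le N\int|\zeta|(1-|v|^2)+2\int\big\{|Xv|^2|\zeta|+|Xv||\nabla\zeta|\big\}
\le C\sqrt{\delta}\,\|\zeta\|_{C^1}.
\end{equation}

Fix $0\le\chi\in C_0^\infty(\b(0,1))$ with $\int\chi=1$, and let $\chi_t(y)=t^{-d}\chi(y/t)$ for $0<t<1$.
For $|\alpha|\le\kappa_*$, apply \eqref{small} with $\zeta=\partial^\alpha\chi_t$ and move the derivatives onto $b_{jk}$.
As $|\nabla\partial^\alpha b_{jk}|\le C$, we obtain
$$
|\partial^\alpha b_{jk}(0)|\le\Big|\int\chi_t\,\partial^\alpha b_{jk}\Big|+Ct
\le C\sqrt{\delta}\,t^{-d-\kappa_*-1}+Ct .
$$
Thus $N^{-1}\le C\sqrt{\delta}\,t^{-d-\kappa_*-1}+Ct$. Fixing $t$ so that $Ct\le(2N)^{-1}$ yields the lower bound for $\delta$.
\end{proof}

\begin{thm}\label{thm-lower}
There is a constant $\theta\in(0,1)$ with the following property.
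If $x\in\overline{\Omega}$, $r=r(x)$, and $u$ satisfies $(D+\beta\A)^2u=0$ and $|u|^2\le M$ in $\Omega(x,r)$, then
\begin{equation}\label{lower}
\fint_{\Omega(x,r)}(M-|u|^2)\ge\theta M .
\end{equation}
\end{thm}

\begin{proof}
We may assume that $M>0$. Choose a ball $\b(z,2s)\subset\Omega(x,r)$ with $s=cr$, and let
$$
v(y)=M^{-1/2}u(z+sy),\qquad \mathbf{a}(y)=s\beta\A(z+sy).
$$
Then $(D+\mathbf{a})^2v=0$ in $\b(0,2)$, and $\partial^\alpha\mathbf{b}(y)=s^{|\alpha|+2}\beta\,\partial^\alpha\B(z+sy)$.
By \eqref{slow}, $sm\approx1$ in $\b(z,2s)$.
Hence \eqref{B-m} gives $|\partial^\alpha\mathbf{b}|\le C$ for $|\alpha|\le\kappa_*+1$, while
$$
\sum_{|\alpha|\le\kappa_*}|\partial^\alpha\mathbf{b}(0)|^{\frac{1}{|\alpha|+2}}=s\,m(z)\ge c .
$$
Lemma \ref{lemma-unit} now shows that $\int_{\b(z,2s)}(M-|u|^2)\ge\delta_0Ms^d\ge cMr^d$, and \eqref{lower} follows.
\end{proof}


\section{A mean value inequality}\label{section-4}

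From now on $u$ is a weak solution of \eqref{eigen}. The finite-type condition plays no role in this section.

We quote three results for real-valued functions.
In the first two, $P$ is a real, bounded, measurable and uniformly elliptic matrix on $\b(x,4r)$,
$F$ is a bounded real vector field, and $0\le h\in H^1(\b(x,4r))$.
The inequalities are assumed for all $0\le\eta\in C_0^1(\b(x,4r))$.

\begin{itemize}
\item[(A)] \emph{Local boundedness} \cite[Theorem 8.17]{GT}.
If $\int P\nabla h\cdot\nabla\eta\le\int F\cdot\nabla(h\eta)$, then $h$ is bounded in $\b(x,r)$.

\item[(B)] \emph{The weak Harnack inequality} \cite[Theorem 8.18]{GT}.
If $\int P\nabla h\cdot\nabla\eta\ge\int F\cdot\nabla\eta$, then
$$
\fint_{\b(x,r)}h\le C\Big\{\operatorname*{ess\,inf}_{\b(x,r)}h+r\|F\|_\infty\Big\},
$$
where $C$ depends only on $d$ and the ellipticity bounds of $P$.

\item[(C)] \emph{Continuity for the Neumann problem} \cite[Proposition 3.6]{Nittka}.
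Let $h\in H^1(\Omega)$ and let $F,f,g$ be bounded. If
$\int_\Omega\nabla h\cdot\nabla\eta=\int_\Omega(F\cdot\nabla\eta+f\eta)+\int_{\partial\Omega}g\eta$
for all $\eta\in C^1(\overline{\Omega})$, then $h\in C(\overline{\Omega})$.
\end{itemize}

To apply (A) and (B) at the boundary, we reflect.
Suppose that $0<r\le r_0$ and that $\b(x,4r)$ contains a point $x_0\in\partial\Omega$.
In the coordinates \eqref{chart}, let $\Phi(y)=(y',2\phi(y')-y_d)$.
This involution preserves Lebesgue measure, fixes the graph of $\phi$, and has Lipschitz constant at most $2L+1$.
By the choice of $K$, both $\b(x,4r)$ and its image lie in $\b(x,Kr)\subset\b(x_0,R)$.
For $h\in H^1(\Omega)$, define $\widetilde{h}\in H^1(\b(x,4r))$ and $P$ by
$$
(\widetilde{h},P)=(h,I)\ \text{ above the graph},\qquad
(\widetilde{h},P)=\big(h\circ\Phi,\ \Phi'(\Phi')^{\top}\big)\ \text{ below it}.
$$
The ellipticity bounds of $P$ depend only on $L$.
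For $\eta\in C_0^1(\b(x,4r))$, the Lipschitz function $\eta^*=\eta+\eta\circ\Phi$ is supported in $\b(x,Kr)$
and equals $2\eta$ on $\partial\Omega$.
Since $\Phi'\circ\Phi=\Phi'=(\Phi')^{-1}$, a change of variables gives
\begin{equation}\label{reflect}
\int P\nabla\widetilde{h}\cdot\nabla\eta=\int_\Omega\nabla h\cdot\nabla\eta^* .
\end{equation}
Also, let $E(y)=-(1+|\nabla\phi(y')|^2)^{1/2}\,\mathbf{1}_\Omega(y)\,e_d$. Integration along vertical lines gives
\begin{equation}\label{vertical}
\int_{\partial\Omega}\psi=\int E\cdot\nabla\psi\qquad\text{for }\psi\in H_0^1(\b(x,4r)).
\end{equation}

The next lemma is routine and purely qualitative. Its first step is Kato's inequality \cite{Kato}.

\begin{lemma}\label{lemma-cont}
The solution $u$ is continuous on $\overline{\Omega}$.
\end{lemma}

\begin{proof}
Let $v=(1+|u|^2)^{1/2}$. Then $v\nabla v=\operatorname{Re}(\overline{u}\,\nabla_\beta u)$, so $|\nabla v|\le|\nabla_\beta u|$.
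For Lipschitz $\eta\ge0$, the real part of \eqref{weak} with $\psi=\eta u/v$ reads
$$
\int_\Omega\nabla v\cdot\nabla\eta+\int_\Omega\frac{\eta}{v}\big(|\nabla_\beta u|^2-|\nabla v|^2\big)
=\lambda\int_{\partial\Omega}\frac{|u|^2}{v}\,\eta .
$$
Thus $\int_\Omega\nabla v\cdot\nabla\eta\le\lambda\int_{\partial\Omega}v\eta$.
By \eqref{reflect} and \eqref{vertical}, $\widetilde{v}$ satisfies the hypothesis of (A) with $F=2\lambda E$
near each boundary point. Hence $u$ is bounded.
Next, expanding \eqref{weak} and integrating by parts once, we find that for real $\eta\in C^1(\overline{\Omega})$,
$$
\int_\Omega\nabla u\cdot\nabla\eta
=-\int_\Omega u\,\big\{2i\beta\A\cdot\nabla\eta+(i\beta\operatorname{div}\A+\beta^2|\A|^2)\eta\big\}
+\int_{\partial\Omega}(\lambda+i\beta\, n\cdot\A)u\eta .
$$
Now (C) applies to the real and imaginary parts of $u$.
\end{proof}

In particular, $|u|^2\in H^1(\Omega)$. Taking $\psi=\eta u$ in \eqref{weak}, with $\eta$ real and Lipschitz,
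we obtain the weak form of \eqref{scalar}:
\begin{equation}\label{identity}
\int_\Omega\nabla|u|^2\cdot\nabla\eta+2\int_\Omega|\nabla_\beta u|^2\eta=2\lambda\int_{\partial\Omega}|u|^2\eta .
\end{equation}

\begin{thm}\label{thm-upper}
Let $x\in\overline{\Omega}$ and $0<r\le r_0$. If $|u|^2\le M$ in $\Omega(x,Kr)$, then
\begin{equation}\label{upper}
\fint_{\Omega(x,r)}(M-|u|^2)\le C_1\big\{M-|u(x)|^2+\lambda rM\big\},
\end{equation}
where $C_1\ge1$ depends only on $\Omega$.
The term $\lambda rM$ may be omitted if $\b(x,4r)$ does not meet $\partial\Omega$.
\end{thm}

\begin{proof}
By \eqref{identity}, $h=M-|u|^2$ is superharmonic in $\Omega$.
If $\b(x,4r)$ does not meet $\partial\Omega$, then $\fint_{\b(x,r)}h\le h(x)$, as required.
Otherwise we reflect. The function $\widetilde{h}$ is nonnegative and continuous in $\b(x,4r)$.
For $0\le\eta\in C_0^1(\b(x,4r))$, \eqref{reflect}, \eqref{identity} and \eqref{vertical} give
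$$
\int P\nabla\widetilde{h}\cdot\nabla\eta
\ge-2\lambda\int_{\partial\Omega}|u|^2\eta^*
\ge-4\lambda M\int_{\partial\Omega}\eta
=-4\lambda M\int E\cdot\nabla\eta .
$$
By (B), $\fint_{\b(x,r)}\widetilde{h}\le C\{h(x)+\lambda rM\}$.
Since $|\Omega(x,r)|\ge cr^d$, this proves \eqref{upper}.
\end{proof}


\section{Pointwise decay}\label{section-5}

We write $\|u\|_\infty=\max_{\overline{\Omega}}|u|$.

\begin{thm}\label{thm-decay}
There are constants $T>1$ and $\e>0$ such that, with $\rho(x)=d_\beta(x,W_\beta(T\lambda))$,
\begin{equation}\label{decay}
|u(x)|\le e^{\e(1-\rho(x))}\|u\|_\infty\qquad\text{for all }x\in\overline{\Omega}.
\end{equation}
If $u\not\equiv0$, then $W_\beta(T\lambda)$ is nonempty, and consequently $\lambda\ge T^{-1}\min_{\partial\Omega}m\ge c$.
\end{thm}

\begin{proof}
Suppose that $\rho(x)>1$, where $T$ is still to be chosen. Let $r=r(x)$ and
$$
M=\sup\big\{|u(y)|^2:\ y\in\overline{\Omega},\ d_\beta(x,y)\le1\big\}.
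$$
By \eqref{slow}, $|u|^2\le M$ in $\Omega(x,Kr)$.
If $\b(x,4r)$ contains a point $y\in\partial\Omega$, then $d_\beta(x,y)\le1$, so $y\notin W_\beta(T\lambda)$.
In this case $T\lambda<m(y)\le C_2/r$ for some constant $C_2\ge1$, and hence $\lambda r\le C_2/T$.
Whether or not there is such a point, Theorems \ref{thm-lower} and \ref{thm-upper} give
$$
\theta M\le C_1\big\{M-|u(x)|^2+C_2T^{-1}M\big\}.
$$
Choose $T=2C_1C_2/\theta$, and define $\e>0$ by $e^{-2\e}=1-\theta/(2C_1)$. We have shown that
\begin{equation}\label{step}
|u(x)|\le e^{-\e}\sup\big\{|u(y)|:\ d_\beta(x,y)\le1\big\}\qquad\text{whenever }\rho(x)>1 .
\end{equation}

If $\rho(x)>k+1$ and $d_\beta(x,y)\le1$, then $\rho(y)>k$.
By \eqref{step} and induction on $k=0,1,2,\dots$, it follows that
$|u(x)|\le e^{-k\e}\|u\|_\infty$ whenever $\rho(x)>k$. This proves \eqref{decay}.
If the well is empty, then $\rho\equiv\infty$, and letting $k\to\infty$ gives $u\equiv0$.
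\end{proof}

\begin{thm}\label{thm-sup}
We have $\|u\|_\infty\le C\lambda^{\frac{d-1}{2}}\|u\|_{L^2(\partial\Omega)}$.
\end{thm}

\begin{proof}
We may assume that $u\not\equiv0$, so that $\lambda\ge c$ by Theorem \ref{thm-decay}.
Let $r=c_1/\lambda$, where the constant $c_1>0$ is so small that $r\le r_0$ and $C_1c_1\le1/2$.
Being subharmonic, $|u|^2$ attains its maximum $M$ at some $x_0\in\partial\Omega$.
At this point \eqref{upper} becomes $\fint_{\Omega(x_0,r)}(M-|u|^2)\le M/2$. Therefore
\begin{equation}\label{max}
M\le Cr^{-d}\int_{\Omega(x_0,r)}|u|^2 .
\end{equation}
In the coordinates \eqref{chart}, each point of $\Omega(x_0,r)$ is joined to $\partial\Omega$
by a vertical segment of length at most $(L+1)r$.
Integrating along these segments and using the Cauchy--Schwarz inequality, we get
$$
\int_{\Omega(x_0,r)}|u|^2
\le Cr\int_{\partial\Omega}|u|^2+Cr^2\int_\Omega\big|\nabla|u|\big|^2
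\le C(r+\lambda r^2)\int_{\partial\Omega}|u|^2 .
$$
The last step uses the diamagnetic inequality $\big|\nabla|u|\big|\le|\nabla_\beta u|$ and \eqref{weak} with $\psi=u$.
Since $\lambda r=c_1$, \eqref{max} now gives $M\le C\lambda^{d-1}\|u\|^2_{L^2(\partial\Omega)}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-thm}]
Continuity is Lemma \ref{lemma-cont}. Inserting the bound of Theorem \ref{thm-sup} into \eqref{decay} gives \eqref{main}.
\end{proof}

\begin{remark}
Let $\kappa_0\le\kappa_*$ be the largest order to which $\B$ vanishes at a point of $\partial\Omega$.
By compactness, $m\ge c\beta^{1/(\kappa_0+2)}$ on $\partial\Omega$, where $c>0$ depends only on $\Omega$ and $\B$.
The proof of Theorem \ref{thm-decay} also covers $\lambda=0$, so every eigenvalue of \eqref{eigen} satisfies
$\lambda\ge c\beta^{1/(\kappa_0+2)}$.
Under \eqref{type}, this recovers the lower bound for the ground state energy in \cite[Theorem 1.3]{Shen-a}.
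\end{remark}


\end{document}
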